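\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Diff}{\mathrm{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Rot}{\widetilde{R}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{A short proof of the localization of helical vortex filaments\\
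in inviscid incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Donati, Lacave and Miot on helical
solutions without swirl of the three-dimensional Euler equations: vorticity
concentrated at scale $\eps$ around helices of distinct radii follows the
binormal flow of these helices. The proof consists in testing one weak
formulation against three functions. The first is a weight which blows up on the
boundary of an expanding annulus. It confines the support directly, with no
iteration. The other two show that each filament solves a linear transport
equation up to a small error. The estimates improve as well: the radial width of
the support is $\cO(|\ln\eps|^{-1/2})$ instead of $\cO(|\ln\eps|^{-\kappa})$,
$\kappa<1/4$, and the error on the center of mass is $\cO(|\ln\eps|^{-1})$
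instead of $\cO(|\ln\eps|^{-1/2})$.
\end{abstract}

\section{Introduction}

This paper deals with ideal fluids whose vorticity lies initially in thin tubes
around coaxial helices. Our aim is to prove, as simply as possible, the theorem
of Donati, Lacave and Miot \cite{DLM} which describes their motion.

In a domain $\Omega\subset\R^3$, the velocity $U$ and the pressure $P$ of such a
fluid obey the Euler equations
\begin{equation}\label{eq:E}\tag{E}
\partial_tU+(U\cdot\nabla)U=-\nabla P,\qquad \div U=0,\qquad
U\cdot n|_{\partial\Omega}=0.
\end{equation}
The formal computation of Da Rios \cite{DaRios} predicts that a vortex tube of
thickness $\eps$ moves along its binormal, at a speed proportional to its
curvature and to $|\ln\eps|$. Jerrard and Seis \cite{JS} justified this law under
the assumption that the vorticity stays concentrated. The persistence of
concentration is known in symmetric situations: see Marchioro and Pulvirenti
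\cite{MP} for parallel lines, Benedetto, Caglioti and Marchioro \cite{BeCaMa} for
one ring, and Butt\`a, Cavallaro and Marchioro \cite{BCM} for several rings of
different radii. Hientzsch, Lacave and Miot \cite{HLM} treated the related case
of the lake equations.

For helices, particular concentrated solutions were constructed by D\'avila, del
Pino, Musso and Wei \cite{DPMW} and by Cao and Wan \cite{CW}, among others.
General concentrated data were first handled in \cite{DLM}. Guo and Zhao
\cite{GZ} then studied a single helix in the whole space over longer times,
without confining the support. Cao, Fan, Qin and Wan \cite{CFQW} studied helices
at mutual distance of order $|\ln\eps|^{-1}$. In \cite{BCM,HLM,DLM,CFQW}, the
support is controlled through an iterative estimate of the mass of vorticity far
from the core.

\medskip

Let us describe the setting. We fix $h>0$ and a bounded, simply connected domain
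$\cU\subset\R^2$ of class $C^{1,1}$. We write $\Rot_\theta$ for the
counterclockwise rotation of the plane by the angle $\theta$, and we take
$\Omega=\{(\Rot_\theta x,h\theta):x\in\cU,\ \theta\in\R\}$. A flow is helical
without swirl if it is invariant under the screw motions generated by
$\xi=(-x_2,x_1,h)$ and if $U\cdot\xi=0$. Its vorticity then has the form
$\curl U=h^{-1}\omega(\Rot_{-x_3/h}(x_1,x_2),t)\,\xi$, and \eqref{eq:E} becomes a
planar equation for the scalar $\omega$, see \cite{ET}. On the time scale of the
binormal flow, this equation reads
\begin{equation}\label{eq:2D}
\begin{cases}
\partial_t\omega^\eps+\dfrac{1}{|\ln\eps|}\,v^\eps\cdot\nabla\omega^\eps=0,
\qquad v^\eps=\nabla^\perp\Psi^\eps &\text{in }\cU\times(0,T),\\[2mm]
\div(K\nabla\Psi^\eps)=\omega^\eps &\text{in }\cU\times(0,T),\\[1mm]
\Psi^\eps|_{\partial\cU}=0,\qquad \omega^\eps(\cdot,0)=\omega_0^\eps,
\end{cases}
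\end{equation}
where $(a_1,a_2)^\perp=(-a_2,a_1)$ and, for $x\in\R^2$,
\[
K(x)=I_2-\frac{x\otimes x}{|X|^2},\qquad |X|:=\sqrt{|x|^2+h^2}.
\]

Our main result is the following.

\begin{theo}\label{theo:main}
Suppose that $B(0,R_\cU)\subset\cU$. Let $z_{1,0},\dots,z_{N,0}\in B(0,R_\cU)$
have pairwise distinct moduli $r_i=|z_{i,0}|\ge0$, and let
$\gamma_1,\dots,\gamma_N\in\R\setminus\{0\}$ and $M_0>0$. For small $\eps>0$, let
$\omega_0^\eps=\sum_{i=1}^N\omega_{i,0}^\eps\in L^\infty(\cU)$, where each
$\omega_{i,0}^\eps$ has a definite sign and
\begin{equation}\label{hyp}
\supp\omega_{i,0}^\eps\subset B(z_{i,0},\eps),\qquad
\int_\cU\omega_{i,0}^\eps\,\dd x=\gamma_i,\qquad
|\omega_0^\eps|\le\frac{M_0}{\eps^2}.
\end{equation}
Let $T>0$, let $\omega^\eps$ be the bounded weak solution of \eqref{eq:2D} on
$[0,T]$, and write $\omega^\eps=\sum_i\omega_i^\eps$, where $\omega_i^\eps$ is
the transport of $\omega_{i,0}^\eps$ by the flow. Set
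\[
z_i(t)=\Rot_{t\nu_i}z_{i,0},\qquad
\nu_i=-\frac{\gamma_i}{4\pi h\sqrt{r_i^2+h^2}}.
\]
Then there are $C_T,\eps_T>0$ such that the following holds for all
$\eps\in(0,\eps_T]$, $t\in[0,T]$ and $1\le i\le N$.
\begin{itemize}
\item[$(i)$] Weak localization: with
$r_\eps=\big(\ln|\ln\eps|/|\ln\eps|\big)^{1/2}$,
\[
\left|\gamma_i-\int_{B(z_i(t),r_\eps)}\omega_i^\eps(x,t)\,\dd x\right|
\le\frac{C_T}{\ln|\ln\eps|},\qquad
\left|\frac1{\gamma_i}\int_\cU x\,\omega_i^\eps(x,t)\,\dd x-z_i(t)\right|
\le\frac{C_T}{|\ln\eps|}.
\]
\item[$(ii)$] Strong localization in the radial direction:
\[
\supp\omega_i^\eps(\cdot,t)\subset
\left\{x\in\cU:\ \big||x|-r_i\big|\le\frac{C_T}{\sqrt{|\ln\eps|}}\right\}.
\]
\end{itemize}
\end{theo}

This contains \cite[Theorem 1.1]{DLM}, which has the same hypotheses. There the
error on the center of mass is $C_T|\ln\eps|^{-1/2}$, and the width in $(ii)$ is
$C_{\kappa,T}|\ln\eps|^{-\kappa}$ for every $\kappa\in(0,1/4)$. For a single
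helix in the whole space, the rate $|\ln\eps|^{-1}$ for the center of mass was
obtained in \cite{GZ}.

\medskip

Our strategy is to use one weak formulation, Lemma~\ref{lem:weak}, three times.
\begin{enumerate}
\item We test it against $1/(R(t)-d_i(x))$, where $d_i$ is a smoothed distance to
the circle $|x|=r_i$. If $R$ grows fast enough, the integral of this weight
against $|\omega_i^\eps|$ stays below its initial bound. The same integral
controls the radial velocity on the curves $d_i=R(t)$, so no particle of the
support can reach them. This proves $(ii)$.
\item We test it against $|X|$. Together with the conservation of the total
energy, this bounds the mean value of $|\ln(|x-y|/\eps)|$ over pairs of particles
of the same filament.
\item With this bound, the weak formulation says that $\omega_i^\eps$ solves an
explicit linear transport equation up to $\cO(|\ln\eps|^{-1})$. Testing against
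solutions of that equation proves $(i)$.
\end{enumerate}
Step 1 replaces the iteration and the continuity argument that \cite{DLM} takes
from \cite{BCM}. Steps 2 and 3 replace the differentiation of the energy of each
filament, the variance estimate on the local energy, and the Gronwall estimates
on the center of mass and the moment of inertia. The only external tools are the
well-posedness of \eqref{eq:2D} and the $W^{2,p}$ estimate for the Dirichlet
problem.

Several ideas come from earlier work. The map $\cT$ and the approximate Green's
function of Section~\ref{sec:frame} are those of \cite{DLM}; we only give a
shorter verification of what we need. The fact that the logarithmic part of the
velocity has no radial component is exploited in \cite{HLM,DLM}. The
symmetrization of the kernel is classical, see for instance \cite{Schochet}.
Deducing concentration from the energy and a radial moment goes back at least to
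\cite{BeCaMa}, and it is done for helices in \cite{DLM,GZ,CFQW}. The work closest
to Step 1 is that of Cao, Fan and Wang \cite{CFW} on nonnegative planar
vorticity. They remove the logarithm from the confinement estimate of Iftimie,
Sideris and Gamblin \cite{ISG} by following generating polynomials of high-order
moments along a suitable curve. Our weight $\sum_n d_i^n/R^{n+1}$ is also a
generating function of moments, and it closes for the same algebraic reason. This
algebra is familiar from the Burgers equation for the Stieltjes transform in
Dyson's Brownian motion \cite{RS}. What we add is that the weight, kept in closed
form, also bounds the velocity on the barrier, so that no moment has to be
estimated.

\medskip

The paper is organized as follows. Section~\ref{sec:frame} recalls the Cauchy
theory and expands the Biot--Savart law. Section~\ref{sec:reduction} derives the
weak formulation for one filament. Section~\ref{sec:single} carries out the three
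steps above, and Section~\ref{sec:end} concludes.

\medskip

\emph{Remarks on notation.} From now on we omit the superscript $\eps$, and often
the time variable. Constants $C$ may depend on $h$, $\cU$, $R_\cU$, $M_0$ and the
$z_{j,0}$, $\gamma_j$, but never on $\eps$, $t$ or $T$. Constants $C_T$ may also
depend on $T$. The symbol $\cO(a)$ stands for a quantity of modulus at most $Ca$.

\section{The two-dimensional framework}\label{sec:frame}

\subsection{Known facts on weak solutions}

The operator $\cL=\div(K\nabla\,\cdot\,)$ is symmetric and uniformly elliptic in
$\cU$, with smooth coefficients. We write $\cL^{-1}g$ for the solution
$u\in H^1_0(\cU)$ of $\cL u=g$. By \cite[Theorem 9.15 and Lemma 9.17]{GT} and the
Sobolev embedding,
\begin{equation}\label{eq:elliptic}
\|\cL^{-1}g\|_{C^1(\overline\cU)}\le C\|\cL^{-1}g\|_{W^{2,4}(\cU)}
\le C\|g\|_{L^4(\cU)}.
\end{equation}

A bounded weak solution of \eqref{eq:2D} is a function
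$\omega\in L^\infty(\cU\times(0,T))$ which satisfies the transport equation and
the initial condition in the sense of distributions, with
$v=\nabla^\perp\cL^{-1}\omega$. Ettinger and Titi
\cite[Theorem 3.11 and Corollary 3.8]{ET} proved that it exists and is unique for
every $\omega_0\in L^\infty(\cU)$, and that
$\|\nabla v\|_{L^p}\le Cp\|\omega\|_{L^\infty}$ for $2\le p<\infty$. Thus $v$ is
log-Lipschitz. Being divergence free and tangent to $\partial\cU$, the field
$v/|\ln\eps|$ generates measure-preserving homeomorphisms $\Phi_t$ of
$\overline\cU$, which depend continuously on $t$. By uniqueness for linear
transport equations \cite{DL}, $\omega(\cdot,t)=\omega_0\circ\Phi_t^{-1}$. We set
\[
\omega_i(\cdot,t)=\omega_{i,0}\circ\Phi_t^{-1},\qquad \mu_i=|\omega_i|.
\]
Each $\omega_i$ keeps its sign, its integral and its $L^\infty$ norm, and its
support is $\Phi_t(\supp\omega_{i,0})$.

Since $\omega\in C([0,T];L^4(\cU))$, estimate \eqref{eq:elliptic} gives
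$\Psi\in C([0,T];C^1(\overline\cU))$. Hence $v$ is continuous and the
trajectories are of class $C^1$. The change of variables $x=\Phi_t(a)$ then gives
\begin{equation}\label{eq:transport}
\frac{\dd}{\dd t}\int\varphi\,\mu_i\,\dd x
=\int\Big(\partial_t\varphi+\frac{v\cdot\nabla\varphi}{|\ln\eps|}\Big)\mu_i\,\dd x
\end{equation}
for every $\varphi(x,t)$ of class $C^1$ near the space-time support of $\mu_i$.
The same formula holds with $\omega$ in place of $\mu_i$.

Finally, the energy $E(t)=\int\Psi\,\omega\,\dd x$ is constant. Indeed, the
symmetry of $\cL$ and \eqref{eq:transport} yield
\begin{align*}
E(t)-E(s)&=\int\big(\Psi(t)+\Psi(s)\big)\big(\omega(t)-\omega(s)\big)\,\dd x\\
&=\frac1{|\ln\eps|}\int_s^t\!\!\int\nabla\big(\Psi(t)+\Psi(s)\big)\cdot
\nabla^\perp\Psi(\tau)\,\omega(\tau)\,\dd x\,\dd\tau.
\end{align*}
This is $o(t-s)$ as $t\to s$, because $\nabla\Psi$ is uniformly continuous and
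$\nabla\Psi\cdot\nabla^\perp\Psi=0$.

\subsection{A factorization of the matrix \textit{K}}

Let
\[
b(x)=\sqrt{\frac{|X|}{h}},\qquad \rho(x)=\frac{e^{|X|/h}}{h+|X|},\qquad
\cT(x)=\rho(x)\,x.
\]
These maps are smooth on $\R^2$, and $\nabla\ln\rho=x/(h(h+|X|))$. Therefore
\[
\Diff\cT=\rho\Big(I_2+\frac{x\otimes x}{h(h+|X|)}\Big).
\]
This symmetric matrix has the eigenvalues $\rho b^2$ and $\rho$ in the directions
$x$ and $x^\perp$, whereas $K$ has the eigenvalues $b^{-4}$ and $1$ in the same
directions. Hence
\begin{equation}\label{eq:factor}
b^2K=(\det\Diff\cT)\,(\Diff\cT)^{-2}.
\end{equation}
Moreover $\Diff\cT$ is invertible and $\cT$ maps each ray from the origin
increasingly onto itself. So $\cT$ is a diffeomorphism of $\R^2$, and it is
bi-Lipschitz on bounded sets.

\subsection{Expansion of the Biot--Savart law}

For $x\ne y$, define
\[
k(x,y)=\frac{b(x)b(y)}{4\pi}
\left(\big(\Diff\cT(x)+\Diff\cT(y)\big)
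\frac{\cT(x)-\cT(y)}{|\cT(x)-\cT(y)|^2}\right)^{\!\perp}.
\]
All we shall need to know about this kernel is that
\begin{equation}\label{eq:k}
k(x,y)=-k(y,x),\qquad |k(x,y)|\le\frac{C}{|x-y|}\qquad(x,y\in\cU).
\end{equation}

\begin{prop}\label{prop:BS}
Let $\cD\subset\cU$ be a closed disk, let $w\in L^\infty(\cU)$ be supported in
$\cD$, and let $u=\cL^{-1}w$. Then, for $x\in\cD$ and with constants depending
only on $h$, $\cU$ and $\cD$,
\begin{align}
u(x)&=\frac{|X|}{2\pi h}\int\ln|x-y|\,w(y)\,\dd y+\cO(\|w\|_{L^1}),
\label{eq:BS1}\\
\nabla^\perp u(x)&=\int k(x,y)\,w(y)\,\dd y
+\frac{x^\perp}{4\pi h|X|}\int\ln|x-y|\,w(y)\,\dd y+\cO(\|w\|_{L^1}).
\label{eq:BS2}
\end{align}
\end{prop}

\begin{proof}
Set
\[
q(x)=\frac1{2\pi}\int\ln|\cT(x)-\cT(y)|\,b(y)w(y)\,\dd y.
\]
Then $q\circ\cT^{-1}$ is the Newtonian potential of the image of the measure
$bw\,\dd y$ under $\cT$, which has a bounded and compactly supported density. In
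particular $q\in C^1(\R^2)$, and it can be differentiated under the integral
sign. For $\phi\in C_c^\infty(\R^2)$, identity \eqref{eq:factor} and a change of
variables give
\[
\int b^2K\nabla q\cdot\nabla\phi
=\int\nabla(q\circ\cT^{-1})\cdot\nabla(\phi\circ\cT^{-1})=-\int\phi\,b\,w.
\]
Thus $\div(b^2K\nabla q)=bw$, and the product rule yields
\[
\cL(bq)=b^{-1}\div(b^2K\nabla q)+q\,\cL b=w+q\,\cL b.
\]
Fix $\chi\in C_c^\infty(\cU)$ equal to $1$ near $\cD$. Then
$\cL(\chi bq)=w+g$, where
\[
g=\chi\,q\,\cL b+2K\nabla\chi\cdot\nabla(bq)+bq\,\cL\chi.
\]
Minkowski's inequality gives $\|q\|_{L^4(\cU)}\le C\|w\|_{L^1}$. On
$\supp\nabla\chi$, which is at positive distance from $\cD$, we have
$|\nabla q|\le C\|w\|_{L^1}$. So $\|g\|_{L^4}\le C\|w\|_{L^1}$. Since
$u=\chi bq-\cL^{-1}g$, estimate \eqref{eq:elliptic} shows that, on $\cD$,
\[
u=bq+\cO(\|w\|_{L^1}),\qquad
\nabla^\perp u=b\,\nabla^\perp q+q\,\nabla^\perp b+\cO(\|w\|_{L^1}).
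\]
For $x,y\in\cD$ we have $b(y)\ln|\cT(x)-\cT(y)|=b(x)\ln|x-y|+\cO(1)$, because
$\cT$ is bi-Lipschitz and $b$ is Lipschitz. Hence
\[
q(x)=\frac{b(x)}{2\pi}\int\ln|x-y|\,w(y)\,\dd y+\cO(\|w\|_{L^1}).
\]
In the same way, $\Diff\cT(x)-\Diff\cT(y)=\cO(|x-y|)$ gives
$b\,\nabla^\perp q=\int k(\cdot,y)w(y)\,\dd y+\cO(\|w\|_{L^1})$. The two formulas
follow, since $b^2=|X|/h$ and $b\,\nabla^\perp b=x^\perp/(2h|X|)$.
\end{proof}

\section{Reduction to one filament at a time}\label{sec:reduction}

Fix $\eta\in(0,1]$ so small that the closed sets
\[
\cA_i=\big\{x\in\R^2:\ \big||x|-r_i\big|\le\eta\big\}
\]
are pairwise disjoint and contained in $B(0,R_\cU)$, and that $\eta\le r_i/2$
whenever $r_i>0$. Let $\cD$ be the closed disk of center $0$ and radius
$\eta+\max_ir_i$. We assume that $\eps\le\eta$. The initial supports are then
disjoint, so that $\mu_i\le M_0\eps^{-2}$ at all times. We call a time $t$
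\emph{separated} if $\supp\omega_j(\cdot,t)\subset\cA_j$ for every $j$.

We introduce the rescaled logarithm and the angular velocity
\[
\ell(x,y)=\ln\frac{|x-y|}{\eps}=\ln|x-y|+|\ln\eps|,\qquad
\alpha_i(x)=-\frac{\gamma_i}{4\pi h|X|}.
\]
Note that $\alpha_i$ is smooth and radial, and that $\alpha_i(z_{i,0})=\nu_i$.

At a separated time, apply Proposition~\ref{prop:BS} to $w=\omega$ at a point
$x\in\cA_i$. The components $\omega_j$ with $j\neq i$ contribute $\cO(1)$,
because $\cA_j$ is at positive distance from $\cA_i$. Therefore
\begin{align}
\Psi(x)&=\frac{|X|}{2\pi h}\Big(\int\ell(x,y)\,\omega_i(y)\,\dd y
-\gamma_i|\ln\eps|\Big)+\cO(1),\label{eq:Psi}\\
v(x)&=|\ln\eps|\,\alpha_i(x)\,x^\perp+\int k(x,y)\,\omega_i(y)\,\dd y
+\frac{x^\perp}{4\pi h|X|}\int\ell(x,y)\,\omega_i(y)\,\dd y+\cO(1).
\label{eq:v}
\end{align}
This leads to the weak formulation on which the rest of the proof is based.

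\begin{lemma}\label{lem:weak}
Let $\varphi$ be as in \eqref{eq:transport}. At every separated time,
\begin{multline*}
\left|\frac{\dd}{\dd t}\int\varphi\,\mu_i\,\dd x
-\int\big(\partial_t\varphi+\alpha_i\,x^\perp\cdot\nabla\varphi\big)\mu_i\,\dd x
\right|\\
\le\frac{C}{|\ln\eps|}\iint\left(
\frac{|\nabla\varphi(x)-\nabla\varphi(y)|}{|x-y|}+|\nabla\varphi(x)|
+|x^\perp\cdot\nabla\varphi(x)|\,|\ell(x,y)|\right)
\mu_i(x)\mu_i(y)\,\dd x\,\dd y.
\end{multline*}
\end{lemma}

\begin{proof}
Insert \eqref{eq:v} in \eqref{eq:transport}. The first term of \eqref{eq:v}
produces the term with $\alpha_i$. For the second one, we use that
$\omega_i=\pm\mu_i$ and that $k$ is antisymmetric:
\[
\iint\nabla\varphi(x)\cdot k(x,y)\,\mu_i(x)\mu_i(y)\,\dd x\,\dd y
=\frac12\iint\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot k(x,y)\,
\mu_i(x)\mu_i(y)\,\dd x\,\dd y,
\]
and we apply the bound in \eqref{eq:k}. The last two terms of \eqref{eq:v} are
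estimated directly, using $\int\mu_i=|\gamma_i|>0$.
\end{proof}

When $\varphi$ is radial, both terms containing $x^\perp\cdot\nabla\varphi$
vanish.

\section{Localization of each filament}\label{sec:single}

\subsection{Strong localization}

Let
\[
\delta=|\ln\eps|^{-1/2},\qquad d_i(x)=\sqrt{(|x|-r_i)^2+\delta^2},
\]
and observe that $\eps\le\delta$. The function $d_i$ is radial and $1$-Lipschitz.
It is smooth near $\cA_i$, and
\begin{equation}\label{eq:d}
|\nabla d_i(x)-\nabla d_i(y)|\le\frac3\delta\,|x-y|\qquad(x,y\in\cA_i).
\end{equation}
Indeed, $\nabla d_i=p/\sqrt{|p|^2+\delta^2}$, with $p(x)=x$ if $r_i=0$ and
$p(x)=x-r_ix/|x|$ otherwise. The map $p\mapsto p/\sqrt{|p|^2+\delta^2}$ is
$\delta^{-1}$-Lipschitz on $\R^2$. If $r_i>0$, then $|x|,|y|\ge r_i/2$ on $\cA_i$
and $\big|x/|x|-y/|y|\big|\le|x-y|/\sqrt{|x||y|}$, so $p$ is $3$-Lipschitz on
$\cA_i$.

\begin{prop}\label{prop:strong}
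There is a constant $A>0$, independent of $\eps$ and $T$, with the following
property. Let $R(t)=(3+At)\delta$ and assume that $R(T)\le\eta$. Then
\[
d_i<R(t)\quad\text{on }\supp\omega_i(\cdot,t),\qquad
\text{for all }t\in[0,T]\text{ and }1\le i\le N.
\]
In particular, every time in $[0,T]$ is separated.
\end{prop}

\begin{proof}
We take $A=1+C_0(1+\max_j|\gamma_j|)$, where $C_0$ is the larger of the constants
in \eqref{eq:G} and \eqref{eq:speed} below. Neither depends on $A$. Note that
$\delta\le\eta\le1$.

At $t=0$ we have $d_j\le2\delta<R(0)$ on $\supp\omega_{j,0}$ for all $j$. Suppose
that the conclusion fails. As the supports are compact and the flow is
continuous, there is a first time $t_*\in(0,T]$ at which
$d_i(\Phi_{t_*}(a))=R(t_*)$ for some $i$ and some $a\in\supp\omega_{i,0}$. All
times in $[0,t_*]$ are separated, since $R\le\eta$. For $t<t_*$, set
\[
\varphi(x,t)=\frac1{R(t)-d_i(x)},\qquad G(t)=\int\varphi\,\mu_i\,\dd x.
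\]
The weight $\varphi$ is radial, and it is positive and smooth near the support of
$\mu_i$.

\smallskip
\emph{The integral $G$ stays bounded.} We have
$\partial_t\varphi=-A\delta\,\varphi^2$ and
$\nabla\varphi=\varphi^2\,\nabla d_i$. For $x,y$ in the support,
\[
|\varphi(x)-\varphi(y)|=|d_i(x)-d_i(y)|\,\varphi(x)\varphi(y)
\le|x-y|\,\varphi(x)\varphi(y).
\]
Together with \eqref{eq:d}, this gives
\[
\frac{|\nabla\varphi(x)-\nabla\varphi(y)|}{|x-y|}
\le\frac3\delta\,\varphi(x)^2+\varphi(x)^2\varphi(y)+\varphi(x)\varphi(y)^2.
\]
The integral of the right-hand side against $\mu_i(x)\mu_i(y)$ equals
$(3|\gamma_i|/\delta+2G)\int\varphi^2\mu_i$. As $1/|\ln\eps|=\delta^2$,
Lemma~\ref{lem:weak} yields
\begin{equation}\label{eq:G}
G'\le\delta\,\big(C_0(1+\delta G)-A\big)\int\varphi^2\mu_i\,\dd x.
\end{equation}
By the choice of $A$, we have $G'<0$ whenever $\delta G=|\gamma_i|$. Moreover
$\delta G(0)\le|\gamma_i|$, because $\varphi\le1/\delta$ on the initial support.
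Therefore $G\le|\gamma_i|/\delta$ on $[0,t_*)$.

\smallskip
\emph{The particle is slower than the barrier.} Let $x_*=\Phi_{t_*}(a)$. Every
$y\in\supp\omega_i(\cdot,t_*)$ satisfies
$|x_*-y|\ge d_i(x_*)-d_i(y)=R(t_*)-d_i(y)\ge0$. Changing variables and applying
Fatou's lemma, we get
\[
\int\frac{\mu_i(y,t_*)}{|x_*-y|}\,\dd y
\le\int\frac{\mu_i(a',0)}{R(t_*)-d_i(\Phi_{t_*}(a'))}\,\dd a'
\le\liminf_{t\uparrow t_*}G(t)\le\frac{|\gamma_i|}{\delta}.
\]
Since $x^\perp\cdot\nabla d_i=0$ and $|\nabla d_i|\le1$, it follows from
\eqref{eq:v} and \eqref{eq:k} that
\begin{equation}\label{eq:speed}
\frac{\dd}{\dd t}\,d_i(\Phi_t(a))\Big|_{t=t_*}
=\delta^2\,v(x_*,t_*)\cdot\nabla d_i(x_*)
\le C_0\,\delta^2\Big(1+\frac{|\gamma_i|}{\delta}\Big)<A\delta=R'(t_*).
\end{equation}
But $d_i(\Phi_t(a))-R(t)$ is negative for $t<t_*$ and vanishes at $t_*$, so its
derivative at $t_*$ is nonnegative. This is a contradiction.
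\end{proof}

From now on, $\eps$ is so small that $(3+AT)\delta\le\eta$. Thus \eqref{eq:Psi}
and Lemma~\ref{lem:weak} are available on all of $[0,T]$.

\subsection{Estimate on the energy}

\begin{lemma}\label{lem:energy}
For all $t\in[0,T]$ and $1\le i\le N$,
\[
\iint|\ell(x,y)|\,\mu_i(x,t)\mu_i(y,t)\,\dd x\,\dd y\le C_T.
\]
\end{lemma}

\begin{proof}
Let
\[
Q(t)=\sum_i\iint|X|\,\ell(x,y)\,\mu_i(x)\mu_i(y)\,\dd x\,\dd y,\qquad
J(t)=\sum_i|\gamma_i|\int|X|\,\mu_i(x)\,\dd x.
\]
Integrating \eqref{eq:Psi} against $\omega_i$ and summing over $i$, we obtain
\[
2\pi h\,E(t)=Q(t)-|\ln\eps|\,J(t)+\cO(1).
\]
The left-hand side is constant. Lemma~\ref{lem:weak}, applied to the smooth
radial function $\varphi=|X|$, gives $|J'|\le C/|\ln\eps|$. Finally $Q(0)\le C$,
because $\ell\le\ln2$ on $B(z_{i,0},\eps)\times B(z_{i,0},\eps)$. Hence
$Q(t)\le C_T$.

The negative part $\ell_-$ of $\ell$ is controlled by the $L^\infty$ bound: for
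every $x$,
\[
\int\ell_-(x,y)\,\mu_i(y)\,\dd y
\le\frac{M_0}{\eps^2}\int_{|z|<\eps}\ln\frac{\eps}{|z|}\,\dd z=\frac{\pi M_0}{2}.
\]
Since $|\ell|=\ell+2\ell_-$ and $h\le|X|\le C$ on $\cD$, we conclude that
\[
h\sum_i\iint|\ell(x,y)|\,\mu_i(x)\mu_i(y)\,\dd x\,\dd y\le Q(t)+C\le C_T.
\qedhere
\]
\end{proof}

\subsection{Weak localization}

\begin{prop}\label{prop:weak}
For all $f\in C^2(\R^2)$, $t\in[0,T]$ and $1\le i\le N$,
\[
\left|\int f(x)\,\omega_i(x,t)\,\dd x-\gamma_if(z_i(t))\right|
\le\frac{C_T}{|\ln\eps|}\,\|f\|_{C^2(\cD)}.
\]
\end{prop}

\begin{proof}
Fix $t$ and, for $s\in[0,t]$, set
\[
\varphi(x,s)=f\big(\Rot_{(t-s)\alpha_i(x)}\,x\big).
\]
Since $\alpha_i$ is radial, we have
$\partial_s\varphi+\alpha_i\,x^\perp\cdot\nabla\varphi=0$. The map
$x\mapsto\Rot_{(t-s)\alpha_i(x)}x$ is smooth and preserves $\cD$, so
$\|\varphi(\cdot,s)\|_{C^2(\cD)}\le C_T\|f\|_{C^2(\cD)}$. As $\cD$ is convex,
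Lemmas~\ref{lem:weak} and~\ref{lem:energy} give
\[
\left|\frac{\dd}{\dd s}\int\varphi(x,s)\,\omega_i(x,s)\,\dd x\right|
\le\frac{C_T}{|\ln\eps|}\,\|f\|_{C^2(\cD)}.
\]
We integrate this over $[0,t]$. At $s=t$ we have $\varphi=f$. At $s=0$ we have
$\varphi(z_{i,0},0)=f(z_i(t))$, so that \eqref{hyp} implies
\[
\left|\int\varphi(x,0)\,\omega_{i,0}(x)\,\dd x-\gamma_if(z_i(t))\right|
\le C_T\,\eps\,\|f\|_{C^2(\cD)}.
\]
The result follows, since $\eps\le1/|\ln\eps|$.
\end{proof}

\section{End of the proof of Theorem~\ref{theo:main}}\label{sec:end}

Choose $\eps_T\in(0,1)$ with $(3+AT)|\ln\eps_T|^{-1/2}\le\eta$, and let
$\eps\le\eps_T$. Then $\eps\le\delta\le\eta$ and $|\ln\eps|\ge9$, and the results
of Section~\ref{sec:single} apply.

Property $(ii)$ follows from Proposition~\ref{prop:strong}, because
$\big||x|-r_i\big|\le d_i(x)$. Proposition~\ref{prop:weak} with $f(x)=x_1$ and
$f(x)=x_2$ gives the estimate on the center of mass. With $f(x)=|x-z_i(t)|^2$, it
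gives $\int|x-z_i(t)|^2\mu_i\,\dd x\le C_T/|\ln\eps|$. By Chebyshev's inequality,
\[
\left|\gamma_i-\int_{B(z_i(t),r_\eps)}\omega_i\,\dd x\right|
=\int_{|x-z_i(t)|\ge r_\eps}\mu_i\,\dd x
\le\frac{C_T}{r_\eps^2\,|\ln\eps|}=\frac{C_T}{\ln|\ln\eps|}.
\]
This proves $(i)$, and Theorem~\ref{theo:main} follows. \qed

\end{document}
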